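\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\out}{\mathit{out}}
\newcommand{\body}{\mathit{body}}
\newcommand{\pars}{\mathit{par}}
\newcommand{\blank}{\text{\textunderscore}}

\begin{document}

\title{Deciding Termination of the Core Chase for Sticky Existential Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The core chase terminates precisely when a finite universal model exists, which
makes its termination the most general guarantee that reasoning with existential
rules can be carried out by materialization. Whether this property is decidable
for sticky rules has been an open problem. We prove that it is, for predicates of
any arity and heads with any number of atoms. To this end, we compute from a sticky
rule set a finite family of critical databases, and show that termination on these
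implies termination on every database within a computable number of rounds. As a
consequence, the FUS/FES conjecture holds for sticky rules, and their uniform
boundedness is decidable.
\end{abstract}

\section{Introduction}

Queries over a database and a set of existential rules can be answered by
evaluating them over a \emph{universal model}. The \emph{chase} constructs such a
model, but it may run forever. Among its variants, the \emph{core chase} terminates
whenever any variant does: it stops if and only if a finite universal model
exists~\cite{DNR08}. Rule sets for which this happens on every database are called
\emph{core-terminating}, or \emph{finite expansion sets}~\cite{BLMS11}. The
property is undecidable, even within some classes of rules with decidable query
entailment~\cite{LM26}. It therefore has to be studied class by class, the two main
classes being the guarded and the \emph{sticky} rules~\cite{CGP12}.

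Our main result is that \emph{core termination is decidable for sticky rule sets}.
The problem is stated as open by Larroque and Mani\`ere~\cite{LM26}. We solve it
without restricting the arity of predicates or the number of atoms in a head.

For sticky rules, termination on all databases was known to be decidable for the
oblivious and semi-oblivious chase~\cite{CP19} and, if heads are single atoms, for
the restricted chase~\cite{GMP20}. These results concern the length of derivations,
and infinite derivations do not preclude a finite universal model. For the core
chase, decision procedures exist for guarded rules and a given
database~\cite{Her12}, and for linear rules and all databases~\cite{LMTU19}. They
exploit the tree-like shape of the chase, which sticky rules lack since they can
build cartesian products.

We also show that \emph{every core-terminating sticky rule set is uniformly
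bounded}: a fixed, computable number of chase rounds suffices for all databases and
all queries. The FUS/FES conjecture predicts a uniform bound for all
core-terminating rule sets that admit query rewriting. Ostropolski-Nalewaja et
al.~\cite{OMCR22} proved it for \emph{local} rule sets and observed that sticky
sets need not be local; for connected sticky sets, their result applies to
databases of bounded degree. The analogue of the conjecture for the oblivious and
semi-oblivious chase is proved in~\cite{BLM+19}.

Our proof uses several known ideas. Testing termination on a special database goes
back to Marnette~\cite{Mar09}. Treating the terms that stick separately from the
others is a technique of Gogacz and Marcinkowski~\cite{GM17}. Following one path of
a derivation while the database supplies the side atoms is central
to~\cite{CP19,GMP20}, and we borrow the word ``legs'' from the latter. Finite
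cores are bounded by means of finitely many types in~\cite{Her12,LMTU19}. The new
ingredient is an exchange argument, by which the finite universal model of one
critical database guides the folding of the chase of an arbitrary database.

Sections~\ref{sec:prelim} and~\ref{sec:chase} fix notation and recall the chase.
Section~\ref{sec:instance} explains why the known test databases are insufficient.
We define critical databases and develop the exchange argument in
Section~\ref{sec:critical}, derive the main theorem in Section~\ref{sec:deciding},
and conclude in Section~\ref{sec:conclusions}.

\section{Preliminaries}
\label{sec:prelim}

\subsubsection{Rules}
\emph{Terms} are constants, nulls and variables. An \emph{instance} is a set of
atoms over constants and nulls, and a \emph{database} is a finite instance without
nulls. To \emph{freeze} a finite set of atoms is to regard all its terms as
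constants. A \emph{homomorphism} from $J$ to $J'$ is any map $h$ on terms with
$h(J)\subseteq J'$. We write $J\to J'$ if there is one that fixes all constants.

A \emph{rule} $\rho$ has the form $B\to\exists\vec z.H$, where the \emph{body} $B$
and the \emph{head} $H$ are non-empty conjunctions of atoms over variables. A
\emph{trigger} on $J$ is a pair $\tau=(\rho,\sigma)$, where $\sigma$ maps the
variables of $B$ to terms such that $\body(\tau)=\sigma(B)\subseteq J$. A
\emph{witness} for $\tau$ is a set $\sigma'(H)$, where $\sigma'$ extends $\sigma$
to $\vec z$. The trigger is \emph{satisfied} in $J$ if $J$ contains a witness for
it, and $J$ is a \emph{model} if it satisfies all its triggers. A \emph{universal
model} of a database $D$ is a model $J\supseteq D$ with $J\to J'$ for every model
$J'\supseteq D$.

Throughout, $\Sigma$ is a finite set of rules to which all these notions refer,
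and we only consider its predicates. The number $m\geq1$ bounds their arities and
the number of variables in each rule.

\subsubsection{Stickiness}
We phrase the usual marking procedure~\cite{CGP12,GOP14} in terms of sets of
positions. Distinct rules are assumed to have distinct variables.

\begin{definition}
\emph{Marked} variables and \emph{lossy} sets are defined by simultaneous
induction. A set of positions of a predicate $R$ is lossy if it is empty, or if
some body atom with predicate $R$ has a marked variable at each of these positions.
A body variable of a rule is marked if the set of its positions in some head atom
of this rule is lossy. The set $\Sigma$ is \emph{sticky} if no marked variable
occurs twice in a body.
\end{definition}

In particular, a body variable is marked if it is missing from some head atom.
Subsets of lossy sets are lossy. From now on, $\Sigma$ is sticky.

\begin{definition}
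The set $\pars(\tau)$ of \emph{parameters} of a trigger $\tau$ consists of the
values of its unmarked body variables. The \emph{level} of $\tau$ is
$|\pars(\tau)|$. Given a set of terms $X$, an atom is \emph{$X$-anchored} if the
positions that do not hold a term of $X$ form a lossy set.
\end{definition}

\begin{lemma}
\label{lem:sticky}
Let $\tau$ be a trigger and $X$ a set of terms.
\begin{enumerate}[(a)]
\item If $\pars(\tau)\subseteq X$, then all atoms of $\body(\tau)$ are
$X$-anchored, and every body variable with a value outside $X$ occurs only once in
the body.
\item If a witness for $\tau$ contains an $X$-anchored atom, then
$\pars(\tau)\subseteq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), all variables with a value outside $X$ are marked. In (b), the positions of
such a variable in the head atom in question are a subset of a lossy set, so the
variable is marked. \qed
\end{proof}

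\section{The Chase Algorithm}
\label{sec:chase}

We express everything in terms of the breadth-first oblivious chase.

\begin{definition}
Let $J$ be a finite instance. The \emph{output} $\out(\tau)$ of a trigger $\tau$ is
the witness that maps the existential variables to distinct nulls, which are
specific to $\tau$ and do not occur in $J$. We say that $\tau$ \emph{creates} these
nulls. Let $\Ch_0(J)=J$, let $\Ch_{i+1}(J)$ extend $\Ch_i(J)$ with the outputs of
all triggers on $\Ch_i(J)$, and let $\Ch(J)=\bigcup_i\Ch_i(J)$.
\end{definition}

The instance $\Ch(J)$ is a model, and every homomorphism from $J$ to a model
extends to $\Ch(J)$. A homomorphism from $J$ to $J'$ extends to one from $\Ch(J)$
to $\Ch(J')$ that maps each $\Ch_i(J)$ into $\Ch_i(J')$, by sending the nulls
created by a trigger to those created by its image.

The core chase terminates on $D$ if and only if $D$ has a finite universal
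model~\cite{DNR08}. We need nothing else about this algorithm.

\begin{definition}
The set $\Sigma$ is \emph{core-terminating} if every database has a finite
universal model. It is \emph{uniformly bounded} if there is some $d$ such that
$\Ch(D)\to\Ch_d(D)$ for every database $D$.
\end{definition}

\begin{lemma}
\label{lem:retract}
If $\Ch_{d+1}(D)\to\Ch_d(D)$ for some $d$, then $D$ has a finite universal model.
If $D$ has a finite universal model, then $\Ch(D)$ has an idempotent endomorphism
with finite image that fixes all constants.
\end{lemma}

\begin{proof}
In the first case, some power $r$ of the given homomorphism is idempotent. Every
trigger on $r(\Ch_{d+1}(D))\subseteq\Ch_d(D)$ has its output in $\Ch_{d+1}(D)$, and
$r$ maps this output to a witness. Hence the image of $r$ is a finite universal
model. In the second case, map $\Ch(D)$ to the finite model and back, and take an
idempotent power. \qed
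\end{proof}

\begin{example}
\label{ex:main}
Let $\Sigma_1=\{\rho_1,\rho_2\}$ and $\Sigma_2=\{\rho_1,\ldots,\rho_4\}$, where
\begin{align*}
\rho_1&= A(x)\wedge A(y)\to\exists z.\,T(x,y,z)\wedge A(z), &
\rho_3&= A(x)\to\exists w.\,A(w)\wedge B(w),\\
\rho_2&= A(x)\to T(x,x,x), &
\rho_4&= A(x)\wedge A(y)\wedge B(w)\to T(x,y,w).
\end{align*}
Both sets are sticky, as no body repeats a variable. For both, the chase of
$\{A(a)\}$ is infinite. Nevertheless, $\Sigma_2$ is core-terminating. A database
without $A$-atoms is a model. To any other database we add $A(w)$ and $B(w)$ for a
single null $w$, and close the result under $\rho_2$ and $\rho_4$.
\end{example}

We use two properties of the sticky chase. First, given a sticky set and a
conjunctive query (CQ) $q$, one can compute a union of CQs whose answers on each
database $J$ are the answers of $q$ on $\Ch(J)$ that consist of terms of
$J$~\cite{CGP12,GOP14}. Chasing each disjunct until it entails $q$ yields the
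following.

\begin{proposition}
\label{prop:bdd}
From $\Sigma$ and a CQ $q$ one can compute a number $b$ such that, for every finite
instance $J$ and tuple $\vec t$ of terms of $J$, if $q(\vec t)$ holds in $\Ch(J)$
then it holds in $\Ch_b(J)$.
\end{proposition}

Second, anchored occurrences of a term can be traced back to its origin.

\begin{lemma}
\label{lem:origin}
Let $t$ occur in an $X$-anchored atom of $\Ch(J)$. Then $t$ occurs in an
$X$-anchored atom of $J$, or of the output of a trigger that creates $t$.
\end{lemma}

\begin{proof}
Use induction on the round of the atom. If it is produced by a trigger that does
not create $t$, then $t$ occurs in the body of that trigger, whose atoms are
$X$-anchored by Lemma~\ref{lem:sticky}. \qed
\end{proof}

\section{The Critical Instance}
\label{sec:instance}

The semi-oblivious chase terminates on all databases if it terminates on the
\emph{critical instance}, which consists of all atoms over one
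constant~\cite{Mar09}. This instance is a model of every rule set, so it says
nothing about the core chase. For linear rules, one can instead test the finitely
many databases that consist of a single atom~\cite{LMTU19}. This fails for sticky
rules.

\begin{example}
\label{ex:two}
Consider $\Sigma_1$ from Example~\ref{ex:main}. A database with at most one
$A$-atom becomes a model when it is closed under $\rho_2$. However,
$D=\{A(a),A(b)\}$ has no finite universal model. Otherwise, the image of the
endomorphism from Lemma~\ref{lem:retract} would be a finite model $F$ with
$D\subseteq F\subseteq\Ch(D)$. Take $A(u),A(v)\in F$ with $u\neq v$ and with $u$
from the latest possible round. The only witness in $\Ch(D)$ for the trigger of
$\rho_1$ on $u$ and $v$ is its output, whose null belongs to a later round than
$u$. This contradicts the choice of $u$.
\end{example}

\section{Critical Databases}
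\label{sec:critical}

A test database for sticky rules has to meet two demands:
\begin{enumerate}
\item it must allow joins on the parameters of a trigger without introducing other
equalities, which might supply additional witnesses, and
\item it must contain several independent copies of each atom, as
Example~\ref{ex:two} shows.
\end{enumerate}
We first introduce a notation for atoms in which some terms are ignored. We then
define databases that meet both demands, and use their finite universal models to
fold the chase of other databases.

\subsection{Partial Atoms}

\begin{definition}
A \emph{partial atom} results from an atom by writing a \emph{blank} $\blank$ at
the positions of some lossy set. Each blank stands for an existentially quantified
variable of its own. A partial atom is \emph{over} $X$ if all its terms are in $X$.
For an $X$-anchored atom $\alpha$, we obtain $\alpha|X$ by replacing the terms
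outside $X$ by blanks. For a set of atoms $F$, let
$F|X=\{\alpha|X \mid \alpha\in F\text{ is $X$-anchored}\}$.
\end{definition}

The definition of ``$X$-anchored'' applies verbatim to partial atoms. For sets of
partial atoms, $\Phi\models\exists Y.\Psi$ means the following: in every model of
$\Sigma$, every assignment of the terms outside $Y$ that satisfies $\Phi$ extends
to $Y$ so as to satisfy $\Psi$. Here all terms are read as variables, and those of
$Y$ do not occur in $\Phi$. Entailments are thus preserved when the terms outside
$Y$ are renamed or identified.

If a partial atom $\gamma$ over $X$ holds in an instance $F$, then the matching
atom is $X$-anchored, and so $F|X\models\gamma$. In particular, $F|X'\models F|X$
for $X\subseteq X'$. We use these observations without further mention.

To \emph{fill} a finite list $\Phi$ of partial atoms is to freeze it and to replace
every blank by a fresh constant, called a \emph{filler}. If $J$ is the result, then
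$\Phi\models\exists Y.\Psi$ if and only if $\Psi$ holds in $\Ch(J)$ for some values
of $Y$. The \emph{steps} of $\Ch(J)$ are the atoms of $J$ and the triggers on
$\Ch(J)$. An atom $\alpha\in J$ has output $\{\alpha\}$ and creates its fillers. We
fix a linear order of the steps, which lists the atoms of $J$ first and then the
triggers, round by round. No term in the output of a step is created by a later
step.

In the next three lemmas, $J$ is obtained by filling and $C=\Ch(J)$.

\begin{lemma}
\label{lem:replay}
Let $\tau$ be a trigger on $C$ that creates all terms of $Y$ and no term of $X$. If
$\pars(\tau)\subseteq X$, then
$\body(\tau)|X\models\exists Y.\,\out(\tau)|(X\cup Y)$.
\end{lemma}

\begin{proof}
Let $f$ satisfy $\body(\tau)|X$ in a model. By Lemma~\ref{lem:sticky}(a), we can
choose a match for each body atom, and these matches agree on all repeated
variables, whose values are in $X$. They thus form a trigger, which sends each
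variable with value $t\in X$ to $f(t)$. A witness for it provides the values of
$Y$. \qed
\end{proof}

\begin{lemma}
\label{lem:split}
The set $C|X$ is entailed by $J|X$ together with the sets $\out(\tau)|X$ for the
triggers $\tau$ that create a term of $X$.
\end{lemma}

\begin{proof}
Use induction on the rounds. If an $X$-anchored atom is produced by a trigger
$\tau$ that creates no term of $X$, then $\pars(\tau)\subseteq X$ by
Lemma~\ref{lem:sticky}(b), and Lemma~\ref{lem:replay} applies with $Y=\emptyset$.
\qed
\end{proof}

Let $X$ contain all terms of $J$ other than fillers, and let $W$ be a finite set of
terms of $C$ disjoint from $X$. We call $X$ \emph{closed for $W$} if no trigger
that creates a term of $X$ has a term of $W$ in its output.

\begin{lemma}
\label{lem:peel}
Let $X$ be closed for $W$. Then $C|X\models\exists W.\,C|(X\cup W)$. Moreover, let
$\tau$ be the first step that creates a term of $W$, let $Y$ be the set of terms of
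$W$ that it creates, and let $\Phi=\out(\tau)|(X\cup Y)$. Then
\[
C|X\models\exists Y.\,\Phi
\qquad\text{and}\qquad
C|X\cup\Phi\models\exists(W\setminus Y).\,C|(X\cup W).
\]
\end{lemma}

\begin{proof}
We use induction on $|W|$. The case $W=\emptyset$ is trivial, and otherwise the
first claim follows from the two displayed ones.

If $\tau$ is an atom, then it is $X$-anchored, and $\Phi$ merely gives distinct
names to some blanks of $\tau|X$. If $\tau$ is a trigger, then it creates no term
of $X$, by closedness. Either $\Phi$ is empty, or $\pars(\tau)\subseteq X\cup Y$ by
Lemma~\ref{lem:sticky}(b). In the latter case $\pars(\tau)\subseteq X$, since
$\tau$ creates $Y$, and Lemma~\ref{lem:replay} applies. This proves the left
entailment.

Apart from $\tau$, no atom of $J$ and no trigger that creates a term of $X\cup Y$
has a term of $Y$ in its output. Hence $C|X\cup\Phi\models C|(X\cup Y)$ by
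Lemma~\ref{lem:split}. By the choice of $\tau$, the set $X\cup Y$ is closed for
$W\setminus Y$, and the induction hypothesis gives the right entailment. \qed
\end{proof}

\subsection{Critical Databases and Their States}

\begin{definition}
Let $n=(m+1)^{m+2}+m$. Let $P$ be a set of at most $m$ constants and $\Gamma$ a set
of partial atoms over $P$. The \emph{critical database} $D_\Gamma$ is obtained by
filling a list that contains each member of $\Gamma$ exactly $n$ times.
\end{definition}

Up to renaming of constants, there are finitely many critical databases.

\begin{example}
For $\Sigma_1$, the position of $A$ forms a lossy set. With $P=\emptyset$ and
$\Gamma=\{A(\blank)\}$ we obtain $D_\Gamma=\{A(c_1),\ldots,A(c_n)\}$. By the
argument of Example~\ref{ex:two}, this database has no finite universal model.
\end{example}

Suppose that $D_\Gamma$ has a finite universal model. Let $C=\Ch(D_\Gamma)$, let
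$r$ be an endomorphism of $C$ as in Lemma~\ref{lem:retract}, and let $M$ be the
finite set that consists of $P$ and the terms in the image of $r$. Thus $M$
contains all fillers, and $r$ fixes $M$.

\begin{definition}
A \emph{state} is a pair $(K,S)$ with the following properties. The set
$K\subseteq M$ is non-empty and its terms are created by one trigger $\tau$. The
set $S\subseteq M$ consists of $P$, $K$, and some terms of $\out(\tau)$ that $\tau$
does not create. The \emph{time} of the state is the position of $\tau$ in the
order of steps. An \emph{old set} of the state is a non-empty set
$O\subseteq M\setminus S$ of at most $m$ terms, each created by $\tau$ or by an
earlier step.

States $(K,S)$ and $(K',S')$ are \emph{similar} if there is a bijection
$\beta\colon S\to S'$ such that
\begin{itemize}
\item $\beta$ fixes $P$, maps $K$ onto $K'$, and maps $C|S$ onto $C|S'$;
\item for each old set $O$ of $(K,S)$ there is an old set $O'$ of $(K',S')$ such
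that $\beta$ extends to a bijection from $S\cup O$ to $S'\cup O'$ that maps
$C|(S\cup O)$ onto $C|(S'\cup O')$; and the same holds for $\beta^{-1}$.
\end{itemize}
\end{definition}

Similarity is an equivalence relation. As $|S\cup O|\leq3m$, the number of its
classes is at most some $N$ that is computable from $\Sigma$ alone. In each class
we choose a \emph{representative} of maximal time. The \emph{rank} of a
representative is one more than the number of representatives with a smaller time.
Ranks lie between $1$ and $N$, and a later representative has a greater rank.

A \emph{move} leads from a null of $C$ to a term in the output of the trigger that
creates it. A term is \emph{near} $S$ if it can be reached from $S$ in at most
$m+1$ moves. For a state we have $|S\setminus P|\leq m$, so at most $(m+1)^{m+2}$
fillers are near $S$. Consequently, each member of $\Gamma$ that contains a blank
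has at least $m$ copies in $D_\Gamma$ with no filler near $S$.

\subsection{Schedules}
\label{sec:schedules}

Let $\Ch^\ell$ denote the chase that only applies triggers of level at least
$\ell$. In this subsection we fix a number $\ell\leq m$, a database $I$ and a set
$P$ of $\ell$ terms of $I$. We write $U=\Ch^\ell(I)$ and $U_k=\Ch^\ell_k(I)$, and
let $\Gamma$ be the set of partial atoms over $P$ that hold in $I$. We make three
assumptions.
\begin{enumerate}[({A}1)]
\item $I$ satisfies all its triggers of level less than $\ell$.
\item Every partial atom over $P$ that holds in $U$ is in $\Gamma$.
\item $D_\Gamma$ has a finite universal model.
\end{enumerate}
The symbols $C$, $r$ and $M$ refer to this $D_\Gamma$.

By Lemma~\ref{lem:sticky}, a trigger on $U$ of level less than $\ell$ has its body
in $I$. Hence $U\subseteq\Ch(I)$ is a model by (A1). For the same reason,
$\Ch_i(U_k)$ maps to $U_{k+i}$ by a homomorphism that fixes the terms of $U_k$.
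Conversely, every homomorphism from $U_k$ to a model extends to $U$.

Call a CQ \emph{small} if its number of atoms is at most the size of some rule
head, or at most the number of partial atoms over $2m$ terms. Let $b$ satisfy
Proposition~\ref{prop:bdd} for all small CQs. The remarks above give:
\begin{equation}
\label{eq:small}
\text{a small CQ that holds in $U$ of terms of $U_k$ holds of them in $U_{k+b}$.}
\end{equation}

A finite set $A\subseteq U$ is \emph{tight} if every homomorphism from $A$ to $U$
that fixes the constants maps the nulls of $A$ injectively to nulls. We fix a tight
set $A$, and aim to map its $P$-anchored atoms to terms of $U_{Nb}$. For this
purpose, we introduce the nulls of $A$ group by group. They are represented by
fresh variables, called \emph{names}.

\begin{definition}
Let $V$ be a finite set of names and $\Theta$ a set of partial atoms over $V$ and
the terms of $I$. Then $\Theta$ \emph{covers} $A$ (with names $V$) if there is a
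substitution $\theta$ of the nulls of $A$ by terms of $I$, names in $V$, and further
variables $Z$, such that every name in $V$ is a value of $\theta$ and
$I\cup\Theta\models\exists Z.\,\theta(A)$.
\end{definition}

Let $\Theta$ cover $A$ with names $V$. The definition and the tightness of $A$ have
three immediate consequences.
\begin{enumerate}[({C}1)]
\item If $\Theta'$ has names $V'\subseteq V$ and
$I\cup\Theta'\models\exists(V\setminus V').\Theta$, then $\Theta'$ covers $A$.
\item If names are identified with each other or with terms of $I$, the resulting
set covers $A$ with the remaining names.
\item Every assignment of $V$ that satisfies $\Theta$ in $U$ is injective and takes
only nulls as values.
\end{enumerate}

\begin{definition}
Let $\Theta$ cover $A$ with names $V$. A \emph{request} for $\Theta$ is a pair
$(Y,\Phi)$ of a non-empty set of new names and a set of partial atoms, such that
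$I\cup\Theta\models\exists Y.\Phi$ and $\Theta\cup\Phi$ covers $A$ with names
$V\cup Y$. The names of $V$ that occur in $\Phi$ are its \emph{old names}.

A \emph{schedule} is a sequence $(G_1,\Theta_1),\ldots,(G_k,\Theta_k)$ of
\emph{groups}. Each group $(G_i,\Theta_i)$ is a request for
$\Theta_{<i}=\bigcup_{j<i}\Theta_j$, and is designated either as \emph{idle} or as
\emph{guided}. It may be idle only if no $P$-anchored member of $\Theta_i$ contains
a name of $G_i$. It may be guided only as specified in
Definition~\ref{def:guided}.
\end{definition}

We refer to a group by its set of names $G$, and write $\Theta_G$ for its partial
atoms and $\Theta$ for those of the whole schedule. The empty sequence is a
schedule, and $\emptyset$ covers $A$ since $A\subseteq\Ch(I)$. The set $\Theta$ is
always satisfiable in $U$.

Intuitively, a guided group imitates a state of $C$. Each guided group $G$ carries
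a representative $(K_G,S_G)$, whose rank is the \emph{rank} of $G$, and a map
$\nu_G$ on $S_G$ with $\Theta_G=\nu_G(C|S_G)$. This map fixes $P$ and sends $K_G$
bijectively onto $G$. It sends the remaining terms to terms of $I$ outside $P$, or
to names in guided groups of smaller rank. We order the guided groups by rank,
break ties by their index in the schedule, and denote this order by $\prec$. We add
a least element $\bot$ of rank and index $0$, with $K_\bot=\emptyset$, $S_\bot=P$,
and the identity as $\nu_\bot$.

\begin{definition}
\label{def:guided}
A \emph{probe} for a schedule consists of
\begin{itemize}
\item a \emph{spine} $G$, which is a guided group or $\bot$;
\item a set $\Lambda\subseteq D_\Gamma$ of \emph{legs}, none of whose fillers is
near $S_G$;
\item a set $X$ that consists of $S_G$ and some fillers of legs; and
\item an extension $\nu$ of $\nu_G$ to $X$, which maps these fillers to terms of
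$I$ outside $P$ or to names in guided groups $\prec G$.
\end{itemize}
We require $I\cup\Theta\models\nu(\Lambda|X)$. If $G=\bot$, we also require that
$\nu$ extends to a homomorphism from $D_\Gamma$ to $I$.

Let $\tau$ be a trigger on $C$ that creates the terms of a non-empty set
$Y\subseteq M$ and no term of $X$. Unless $G=\bot$, assume that $\out(\tau)$
contains a term of $K_G$. Let $S$ consist of $P$, $Y$, and the terms of $X$ that
occur in $\out(\tau)$, and extend $\nu$ with new names for $Y$. If
$(\nu(Y),\nu(C|S))$ is a request, then it may be appended as a group \emph{guided}
by the probe, $\tau$ and $Y$. It carries the representative of the state $(Y,S)$,
and the composition of $\nu$ with a bijection that witnesses their similarity.
\end{definition}

If $G\neq\bot$, then $(Y,S)$ has a greater time than $(K_G,S_G)$, and hence so does
its representative. The new group therefore has a greater rank than its spine, and
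all properties announced above are maintained.

\begin{lemma}
\label{lem:basic}
The following holds for every schedule.
\begin{enumerate}[(a)]
\item Let $L$ be an initial segment of the guided groups under $\prec$, let
$\Theta_L=\bigcup_{G\in L}\Theta_G$, and let $V'$ consist of the names in all other
groups. Then $I\cup\Theta_L\models\exists V'.\Theta$.
\item If $I\cup\Theta$ entails a $P$-anchored partial atom that contains a name
$z$, then $z$ belongs to a guided group.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) No name of $V'$ occurs in $\Theta_L$. We can thus traverse the schedule and
choose values for each group outside $L$, using that it is a request.

(b) Let $z\in G_i$, and replace all other names in the partial atom by blanks. The
result is entailed by $I\cup\Theta_{\leq i}$, since values for the later groups can
always be found. So $z$ occurs in a $P$-anchored atom of the chase of the filled
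set $I\cup\Theta_{\leq i}$. By Lemma~\ref{lem:origin}, it occurs in a $P$-anchored
member of $\Theta_i$. Hence $G_i$ is not idle. \qed
\end{proof}

We shall extend a schedule by reproducing a request in $C$ and looking for values
in $M$ that satisfy it. The difficulty is that these values may have been created
no later than the spine, in which case the rank would not grow. The next definition
captures this situation.

\begin{definition}
A guided group $G=G_j$ is \emph{exposed} if $(K_G,S_G)$ has an old set $O$ such
that $\Theta_{\leq j}\cup\nu_G(C|(S_G\cup O))$ covers $A$, where $\nu_G$ is
extended with new names for $O$.
\end{definition}

By (C1), the group $G$ is also exposed if this condition holds with $\Theta$ in
place of $\Theta_{\leq j}$.

\begin{lemma}
\label{lem:probe}
Consider a schedule without exposed groups and a probe $(G,\Lambda,X,\nu)$ for it.
Let $W\subseteq M\setminus X$. If $G\neq\bot$, assume that at most $m$ terms of $W$
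are created no later than $K_G$. Extend $\nu$ with new names for $W$, and assume
that $\Theta\cup\nu(C|(X\cup W))$ covers $A$.
\begin{enumerate}[(a)]
\item $I\cup\Theta\models\exists\,\nu(W).\,\nu(C|(X\cup W))$.
\item Let $W\neq\emptyset$, let $\tau$ be the first step that creates a term of
$W$, and let $Y$ be the set of terms of $W$ that it creates. Then either a group
guided by the probe, $\tau$ and $Y$ can be appended, or $G\neq\bot$ and there is a
request whose old names all belong to guided groups $\prec G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be the set of terms that can be reached from $S_G$ by a non-empty sequence
of moves, each of which ends in $W$. If $G=\bot$, then $O=\emptyset$. Otherwise the
terms of $O$ are created no later than $K_G$, so $|O|\leq m$. Hence the terms of
$S_G\cup O$, and all terms in the outputs of the triggers that create them, are
near $S_G$. None of them is a filler of a leg. As each filler occurs in only one
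atom of $D_\Gamma$, Lemma~\ref{lem:split} gives
\begin{equation}
\label{eq:legs}
C|(S_G\cup O)\;\cup\;\Lambda|X\;\models\;C|(X\cup O).
\end{equation}
By the definition of $O$, the set $X\cup O$ is closed for $W\setminus O$. From
\eqref{eq:legs}, Lemma~\ref{lem:peel} and (C1) we infer that
$\Theta\cup\nu(C|(S_G\cup O))$ covers $A$. Since no group is exposed,
$O=\emptyset$.

We have $I\cup\Theta\models\nu(C|S_G)$. For $G\neq\bot$ this set is $\Theta_G$, and
for $G=\bot$ we use the homomorphism from $D_\Gamma$ to $I$. By~\eqref{eq:legs},
$I\cup\Theta\models\nu(C|X)$. As $X$ is closed for $W$, Lemma~\ref{lem:peel}
yields~(a).

For (b), let $\Phi=\out(\tau)|(X\cup Y)$. By Lemma~\ref{lem:peel} and (C1), the
pair $(\nu(Y),\nu(\Phi))$ is a request. If $G\neq\bot$ and $\out(\tau)$ contains no
term of $K_G$, then the second alternative holds. Otherwise $\tau$ is a trigger.
For $G\neq\bot$, this is because $D_\Gamma$ contains no nulls. For $G=\bot$, if
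$\tau$ were an atom, then the homomorphism from $D_\Gamma$ to $I$ would satisfy
$\nu(\Phi)$ with constants, contrary to (C3). By closedness, $\tau$ creates no term
of $X$.

Let $S$ be as in Definition~\ref{def:guided}. Then $\Phi\subseteq C|S$. Conversely,
$C|X\cup\Phi\models C|(X\cup Y)\models C|S$, by Lemma~\ref{lem:peel} with $Y$ in
place of $W$. Hence $(\nu(Y),\nu(C|S))$ is a request too, and the first alternative
holds. \qed
\end{proof}

The next lemma turns an arbitrary request into a group. It keeps the greatest group
that the request needs as the spine, and replaces all other premises by legs.

\begin{lemma}
\label{lem:extend}
Consider a schedule without exposed groups.
\begin{enumerate}[(a)]
\item Let $G$ be a guided group or $\bot$. If some request has all its old names in
guided groups $\preceq G$, then an idle group, or a guided group with a spine
$\preceq G$, can be appended.
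\item If there is any request, then some group can be appended.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), we assume that $G$ is least with the stated property, and let $L$ be the
set of guided groups $\preceq G$. In (b), let $L$ be the set of all groups and
$\Theta_L=\Theta$. Let $(Y_0,\Phi_0)$ be the request.

\smallskip\noindent\emph{Reduction to one step.}
Let $J$ be obtained by filling $I\cup\Theta_L$, and let $E$ consist of the terms of
$I$ and the names in $L$. By Lemma~\ref{lem:basic}(a),
$I\cup\Theta_L\models\exists Y_0.\Phi_0$. So $\Phi_0$ holds in $\Ch(J)$ under some
assignment $f$ of $Y_0$. There is a homomorphism from $\Ch(J)$ to $U$ that fixes
the terms of $I$, and its values on the names in $L$ extend to an assignment that
satisfies $\Theta$. By (C3) for $\Theta\cup\Phi_0$, the map $f$ is injective and
has no value in $E$. We identify $Y_0$ with $f(Y_0)$.

No term of $E$ is created by a step of $\Ch(J)$, so $E$ is closed for $Y_0$.
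Lemma~\ref{lem:peel} provides a step $\tau$ of $\Ch(J)$, a set $Y\subseteq Y_0$,
and $\Phi=\out(\tau)|(E\cup Y)$. Since $I\cup\Theta\models\Ch(J)|E$ and
$\Ch(J)|(E\cup Y_0)\models\Phi_0$, the pair $(Y,\Phi)$ is a request.

If no $P$-anchored member of $\Phi$ contains a name of $Y$, we append $(Y,\Phi)$ as
an idle group. Otherwise $\tau$ is a $P$-anchored atom or, by
Lemma~\ref{lem:sticky}(b), a trigger with $\pars(\tau)\subseteq P$. All old names
of $\Phi$ then occur in $P$-anchored atoms of $\Ch(J)$, so they belong to guided
groups by Lemma~\ref{lem:basic}(b). This reduces (b) to (a), with which we
continue.

\smallskip\noindent\emph{Removing equalities.}
For each $P$-anchored $\alpha\in J$, obtain $\alpha^\circ$ by replacing every
occurrence of a term outside $P$ by a fresh constant of its own. Let $J^\circ$ be
the set of these atoms. The map $\pi$ that undoes the replacement extends to a
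homomorphism from $\Ch(J^\circ)$ to $\Ch(J)$ as in Section~\ref{sec:chase}. It
sends nulls to nulls, and each term of $P$ is its own only preimage.

By induction on the rounds, every $P$-anchored atom of $\Ch(J)$, and every trigger
on $\Ch(J)$ with parameters in $P$, has a preimage under $\pi$. Indeed, such an
atom is in $J$ or is produced by such a trigger. The body atoms of the trigger are
$P$-anchored, and any preimages of them form a trigger, because repeated variables
have their values in $P$.

Let $\tau^\circ$ be a preimage of the step $\tau$. Let $Y^\circ$ and $E^\circ$ be
the sets of terms of $\out(\tau^\circ)$ that $\pi$ maps into $Y$ and into
$E\setminus P$, respectively. Then $\pi$ maps $Y^\circ$ bijectively onto $Y$, and
$E^\circ$ consists of at most $m$ terms of $J^\circ$. The set
$\Phi^\circ=\out(\tau^\circ)|(P\cup E^\circ\cup Y^\circ)$ satisfies
$\pi(\Phi^\circ)=\Phi$.

\smallskip\noindent\emph{Construction of a probe.}
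We define a homomorphism $e$ from $J^\circ$ to $C$ that fixes $P$. This can be done
atom by atom, as all other terms occur only once.
\begin{itemize}
\item If $G\neq\bot$ and $\alpha$ results from filling
$\nu_G(\alpha'|S_G)\in\Theta_G$ with $\alpha'\in C$, let $e(\alpha^\circ)=\alpha'$.
This is possible since $\nu_G$ fixes $P$ and maps no other term into $P$.
\item Otherwise, note that $\alpha|P$ holds in $U$, and is thus in $\Gamma$ by
(A2). Let $e(\alpha^\circ)$ be one of its copies in $D_\Gamma$. For the at most $m$
such atoms $\alpha^\circ$ that contain a term of $E^\circ$, choose distinct copies
with no filler near $S_G$. These copies form $\Lambda$.
\end{itemize}
Let $X=S_G\cup e(E^\circ)$, and extend $\nu_G$ by $\nu(e(t))=\pi(t)$ for
$t\in E^\circ$. For atoms of the first kind, this agrees with $\nu_G$. For those of
the second kind, it assigns terms of $I$ outside $P$, or names in groups $\prec G$,
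to distinct fillers. Each member of $\nu(\Lambda|X)$ results from a member of
$I\cup\Theta_L$ by replacing terms with blanks, and is therefore entailed. If
$G=\bot$, then $J=I$, and $\nu$ extends to a homomorphism from $D_\Gamma$ to $I$:
map each leg $e(\alpha^\circ)$ to $\alpha$, and use the definition of $\Gamma$ for
the other atoms. So $(G,\Lambda,X,\nu)$ is a probe.

Extend $e$ to $\Ch(J^\circ)$, and put $g=r\circ e$ and $W=g(Y^\circ)\setminus X$.
Then $W\subseteq M$ and $|W|\leq m$. Since $r$ fixes $X$, the set $g(\Phi^\circ)$
is over $X\cup W$, and it holds in $C$. With new names for $W$, the set
$\nu(C|(X\cup W))$ thus entails $\nu(g(\Phi^\circ))$. The latter results from
$\Phi$ by substituting $\nu(g(y))$ for $\pi(y)$, for each $y\in Y^\circ$. By (C2)
and (C1), $\Theta\cup\nu(C|(X\cup W))$ covers $A$.

If $W$ were empty, Lemma~\ref{lem:probe}(a) would yield an assignment that
satisfies $\Theta\cup\Phi$ in $U$ and violates (C3). So Lemma~\ref{lem:probe}(b)
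applies. Its second alternative contradicts the minimality of $G$, and the first
yields a guided group with spine $G$. \qed
\end{proof}

It remains to avoid exposed groups. The \emph{weight} of a group guided by a probe
with spine $G$, a trigger $\tau$ and a set $Y$ is the tuple
\[
(\text{rank of }G,\ \text{index of }G,\ \text{position of }\tau,\ -|Y|).
\]
Weights are compared lexicographically. Idle groups have weight $0$, which is
smaller than all tuples. Schedules are compared lexicographically by their
sequences of weights, where a proper extension counts as smaller than its prefix.

A schedule has at most as many names as $A$ has nulls, and $M$ is finite. So only
finitely many sequences of weights occur, and there is a least one. A schedule with
this sequence is \emph{optimal}.

\begin{lemma}
\label{lem:optimal}
An optimal schedule has no exposed group.
\end{lemma}

\begin{proof}
Suppose that $G_j$ is the first exposed group. Let it be guided by the probe
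$(G,\Lambda,X,\nu)$, the trigger $\tau$ and the set $Y$, with state $(Y,S)$. By
similarity, $(Y,S)$ has an old set $O$ such that
\[
\Theta'=\Theta_{<j}\cup\nu'(C|(S\cup O))
\]
covers $A$. Here $\nu'$ agrees with $\nu$ on $S$ and gives new names to $O$.

Let $W=Y\cup(O\setminus X)$, and let $\nu$ agree with $\nu'$ on $O\setminus X$.
Identify $\nu'(t)$ with $\nu(t)$ for all $t\in O\cap X$. By (C2) and (C1), the set
$\Theta_{<j}\cup\nu(C|(X\cup W))$ covers $A$. If $G\neq\bot$, then $Y$ is created
later than $K_G$, and $|O|\leq m$. So Lemma~\ref{lem:probe} applies to the first
$j-1$ groups.

By Lemma~\ref{lem:probe}(a), $\Theta'$ is satisfied in $U$ by an assignment that
makes the identifications above. By (C3), it follows that $O\cap X=\emptyset$. Thus
$W$ is the disjoint union of $Y$ and the non-empty set $O$, whose terms are created
no later than $Y$. The first step that creates a term of $W$ is therefore earlier
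than $\tau$, or it equals $\tau$ and creates more than $|Y|$ terms of $W$.

In the first alternative of Lemma~\ref{lem:probe}(b), the first $j-1$ groups can
thus be followed by a group with spine $G$ and a smaller weight than $G_j$. In the
second, Lemma~\ref{lem:extend}(a) lets us follow them by an idle group or by a
group with a spine $\prec G$. Both cases contradict optimality. \qed
\end{proof}

\begin{corollary}
\label{cor:fold}
Assume (A1)--(A3). For every tight $A\subseteq U$, there is a homomorphism from $A$
to $U$ that fixes the constants and maps all terms in $P$-anchored atoms of $A$ to
terms of $U_{Nb}$.
\end{corollary}

\begin{proof}
Take an optimal schedule, and let $\theta$ witness that $\Theta$ covers $A$. The
schedule cannot be extended, so it has no request by Lemmas~\ref{lem:optimal}
and~\ref{lem:extend}(b). If $\theta(A)$ contained further variables $Z$, then
$(Z,\theta(A))$ would be a request. Hence $I\cup\Theta\models\theta(A)$. By
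Lemma~\ref{lem:basic}(b), all names in $P$-anchored atoms of $\theta(A)$ belong to
guided groups.

By induction on $i$, we assign terms of $U_{ib}$ to the guided groups $G$ of rank
$i$ such that $\Theta_G$ holds in $U$. The old names of $\Theta_G$ belong to groups
of smaller rank. Under their values, $\exists G.\Theta_G$ holds in $U$ by
Lemma~\ref{lem:basic}(a). This CQ is small since $|S_G|\leq2m$, so \eqref{eq:small}
provides the values for $G$. Finally, we extend the assignment to the idle groups
by Lemma~\ref{lem:basic}(a), and compose it with $\theta$. \qed
\end{proof}

\section{Deciding Core Termination}
\label{sec:deciding}

We now build a finite universal model by satisfying the triggers level by level.

\begin{lemma}
\label{lem:level}
Assume that every critical database has a finite universal model. Let $\ell\leq m$,
and let $J$ be a finite instance that satisfies all its triggers of level less than
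$\ell$. Then some finite instance $J'\supseteq J$ satisfies all its triggers of
level at most $\ell$, and maps to $\Ch_{(N+2)b}(J)$ by a homomorphism that fixes
the terms of $J$.
\end{lemma}

\begin{proof}
Let $I$ be the frozen instance $\Ch^\ell_b(J)$, and define $U$ and $U_k$ as in
Section~\ref{sec:schedules}. Triggers on $I$ of level less than $\ell$ have their
bodies in $J$. So (A1) holds, and $\Ch_b(J)$ maps to $I$ by a homomorphism that
fixes the terms of $J$.

Let $P$ be any set of $\ell$ terms of $J$. A partial atom over $P$ that holds in
$U$ is entailed by $J$. It thus holds in $\Ch_b(J)$, and hence in $I$. This gives
(A2), and (A3) holds by assumption. We first construct a finite set $I_P$ that
takes care of the triggers with parameter set $P$.

For each $k$, choose a homomorphism $h_k$ from $U_k$ to $U$ that fixes the
constants, such that its image $A_k$ has as few nulls as possible. Then $A_k$ is
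tight. Let $F_k$ be the set of its $P$-anchored atoms. The homomorphism of
Corollary~\ref{cor:fold} maps nulls injectively to nulls, so it changes neither the
number of nulls nor whether an atom is $P$-anchored. After composing $h_k$ with it,
we may assume that $F_k$ only contains terms of $U_{Nb}$. Some finite set $F_P$
therefore equals $F_k$ for infinitely many $k$. It contains all $P$-anchored atoms
of $I$.

Let $T$ be the finite set of triggers $\tau$ on $F_P$ with $\pars(\tau)=P$. Fix $k$
such that $F_k=F_P$, and such that $U_k$ contains $F_P$ and the outputs of all
triggers in $T$. Then $h_k(F_P)\subseteq F_P$. Moreover, $h_k$ extends to an
endomorphism of $U$, which is injective on the terms of the tight set
$A_k\supseteq F_P$. So $h_k$ permutes $F_P$, and consequently it permutes $T$. Each
$\tau\in T$ is thus the image of some $\tau'\in T$, and has the witness
$h_k(\out(\tau'))\subseteq A_k$.

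In each of these witnesses, replace the nulls that do not occur in $F_P$ by fresh
nulls, separately for every $\tau$ and $P$. Let $I_P$ consist of $F_P$ and the
resulting witnesses. It has three properties.
\begin{enumerate}[(i)]
\item Its $P$-anchored atoms are those of $F_P$. This is true of $A_k$, and we only
replaced nulls outside $F_P$ by other nulls.
\item If an atom of $I_P\setminus I$ is $Q$-anchored, then $P\subseteq Q$. This
follows from Lemma~\ref{lem:sticky}(b), since the atom lies in a witness for a
trigger with parameter set $P$. For atoms of $F_P\setminus I$, note that they are
produced by triggers of level at least $\ell$ with parameters in $P$.
\item It maps to $U_{(N+1)b}$ by a homomorphism that fixes the constants and the
terms of $F_P$. To see this, apply \eqref{eq:small} to each atom of $F_P$ and to
each witness.
\end{enumerate}

Let $J'=I\cup\bigcup_P I_P$. By (iii), $J'$ maps to $U_{(N+1)b}$, and hence to
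$\Ch_{(N+2)b}(J)$, by homomorphisms that fix the terms of $J$.

Let $\tau$ be a trigger on $J'$ of level at most $\ell$, and put $Q=\pars(\tau)$.
The atoms of $\body(\tau)$ are $Q$-anchored. If $\body(\tau)\subseteq I$ and
$|Q|<\ell$, then $\tau$ is satisfied by (A1). In the other cases, we claim that $Q$
is a set of $\ell$ terms of $J$. If $\body(\tau)\not\subseteq I$, this follows from
(ii). If $\body(\tau)\subseteq I$ and $|Q|=\ell$, suppose that some $z\in Q$ was
created by a trigger $\tau_0$ during the construction of $I$.
Lemmas~\ref{lem:origin} and~\ref{lem:sticky}(b) give
$\pars(\tau_0)\subseteq Q\setminus\{z\}$, although $\tau_0$ has level at least
$\ell$. This proves the claim. By (i) and (ii), $\body(\tau)\subseteq F_Q$, and so
$\tau$ is satisfied in $I_Q$. \qed
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\Sigma$ be a sticky set of rules, and let $d=(m+1)(N+2)b$, which is computable
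from $\Sigma$. The following are equivalent.
\begin{enumerate}
\item $\Sigma$ is core-terminating.
\item Every critical database has a finite universal model.
\item $\Ch(D)\to\Ch_d(D)$ for every database $D$.
\item $\Ch_{d+1}(D)\to\Ch_d(D)$ for every critical database $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly, 1 implies 2 and 3 implies 4. By Lemma~\ref{lem:retract}, 4 implies 2 and 3
implies 1. Now assume 2, and let $D$ be a database. Starting with $J=D$, apply
Lemma~\ref{lem:level} for $\ell=0,\ldots,m$. Every trigger has level at most $m$,
so the final instance $J^*$ is a model that contains $D$. Composing the
homomorphisms of the $m+1$ stages gives $J^*\to\Ch_d(D)$. Hence
$\Ch(D)\to J^*\to\Ch_d(D)$, which proves 3. \qed
\end{proof}

The two results announced in the introduction follow.

\begin{theorem}
It is decidable whether the core chase of a given sticky set of rules terminates on
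all databases.
\end{theorem}

\begin{proof}
Condition 4 of Theorem~\ref{thm:main} consists of finitely many homomorphism tests
between finite instances that can be computed from the rules. \qed
\end{proof}

\begin{theorem}
A sticky set of rules is core-terminating if and only if it is uniformly bounded.
In particular, the FUS/FES conjecture holds for sticky rules, and their uniform
boundedness is decidable.
\end{theorem}

\begin{proof}
Core termination implies uniform boundedness by Theorem~\ref{thm:main}, and the
converse follows from Lemma~\ref{lem:retract}. \qed
\end{proof}

\section{Conclusions and Future Work}
\label{sec:conclusions}

We have shown that finitely many critical databases determine whether a sticky rule
set is core-terminating, and that this property is decidable. Whenever it holds, a
number of chase rounds that depends only on the rules suffices to answer all
conjunctive queries over all databases.

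Our bound $d$ is very large, and we have not determined the complexity of the
decision problem. We also leave open whether termination of the core chase on one
given database is decidable for sticky rules. Our argument does not settle this, as
a database may have a finite universal model while some critical database has none.

\end{document}
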